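\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bU}{\mathbf U}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathrm{NP}}
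\newcommand{\RTGAP}{\operatorname{RT\text{-}GAP}}
\newcommand{\TVGAP}{\operatorname{TV\text{-}GAP}}

\title{An Approximation Dichotomy for Quantum Invariants of 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo proved that exact evaluation of the Reshetikhin--Turaev invariant of a
modular category \(\C\) takes polynomial time if \(\C\) is pointed and is
\(\#\mathrm P\)-hard otherwise. We show that the same line governs
approximation. If \(\C\) is unitary and not pointed, it is \(\NP\)-hard to
approximate \(|Z_\C(M)|\) within a factor \(2^{\varepsilon n}\), where \(n\) is
the number of tetrahedra of \(M\). Unitarity can be weakened to an arithmetic
condition on dimensions, and there is a parallel result for Turaev--Viro
invariants. In this generality the order of the factor is optimal, and
\(\NP\)-hardness cannot be raised to \(\#\mathrm P\)-hardness unless the
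polynomial hierarchy collapses. For every non-pointed modular category, with no
further condition, we also show that exact evaluation takes time
\(2^{\Omega(n)}\) under the exponential time hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A modular category \(\C\) determines the Reshetikhin--Turaev invariant
\(Z_\C(M)\) of a closed oriented 3-manifold, and a spherical fusion category
\(\A\) determines the Turaev--Viro invariant \(\TV_\A(M)\)
\cite{Tur,BK,TVi}. Each is a sum of exponentially many terms. Galindo
\cite{Gal} recently determined when these sums can be evaluated exactly in
polynomial time: they can if \(\C\), respectively the center \(\Z(\A)\), is
pointed, and they are \(\#\mathrm P\)-hard in all other cases. Hardness of exact
evaluation does not rule out good estimates, as the permanent of a nonnegative
matrix shows. For which categories can one estimate the size of the invariant?

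We fix a category over \(\mathbb C\). The input is a triangulation of a closed
connected oriented 3-manifold \(M\) with \(n\) tetrahedra, together with an
integer \(k\). For \(\varepsilon>0\), the problem \(\RTGAP_\varepsilon(\C)\) is
to decide which of
\[
|Z_\C(M)|\geq 2^{k+\varepsilon n},\qquad |Z_\C(M)|\leq 2^{k}
\]
holds, given that one of them does. The problem \(\TVGAP_\varepsilon(\A)\) is
defined in the same way from \(\TV_\A\). An approximation of the modulus within
a factor \(2^{\varepsilon n/3}\) solves these problems.

Hardness of approximation has been known for particular families. Kuperberg
\cite{Kup} proved it for the Jones polynomial. Alagic and Lo \cite{AL} proved
\(\#\mathrm P\)-hardness of approximation for the \(SO(3)\) invariants of
3-manifolds at prime roots of unity, by an argument that needs dense mapping
class group representations. For a nonabelian simple group \(G\), hardness of
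approximating \(\#\Hom(\pi_1M,G)\) follows from the almost parsimonious
reduction of Kuperberg and Samperton \cite{KS}. Exact hardness results that
precede \cite{Gal} include \cite{KM,BMS,DMS}. For small solvable groups such as
\(S_3\), even the exact problem was listed as open in \cite{SW}, shortly before
\cite{Gal}. Ennes and Maria \cite{EM} showed that hardness persists on
hyperbolic manifolds.

Bridges and Samperton, whose conjecture is settled in \cite{Gal}, also ask for a
classification of modular categories by the difficulty of approximating their
invariants \cite[Section~1.3, problem~(4)]{BS}. We separate the easy from the
hard cases for multiplicative approximation. Call a modular category
\emph{tame} if every simple object whose categorical dimension is an algebraic
unit has a Frobenius--Perron dimension that is also a unit. Pseudo-unitary
categories are tame. This includes all unitary and all weakly integral ones.
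Tameness passes to Galois conjugates and Deligne products, and we know of no
modular category that fails it.

We begin with the Reshetikhin--Turaev invariants.

\begin{theorem}\label{thm:rt}
Let \(\C\) be a tame modular category. If \(\C\) is pointed, then
\(|Z_\C(M)|\) is computable in polynomial time. If \(\C\) is not pointed, then
\(\RTGAP_\varepsilon(\C)\) is \(\NP\)-hard for some \(\varepsilon>0\).
\end{theorem}

The Turaev--Viro statement is obtained by passing to the center.

\begin{theorem}\label{thm:tv}
Let \(\A\) be a spherical fusion category whose center is tame, for instance a
Galois conjugate of a pseudo-unitary one. If \(\Z(\A)\) is pointed, then
\(\TV_\A(M)\) is computable in polynomial time. Otherwise
\(\TVGAP_\varepsilon(\A)\) is \(\NP\)-hard for some \(\varepsilon>0\).
\end{theorem}

The polynomial-time halves of both theorems come from \cite{Gal}; the hardness
halves are new. One consequence is that, for every nonabelian finite group
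\(G\), it is \(\NP\)-hard to approximate \(\#\Hom(\pi_1M,G)\) within a factor
\(2^{\varepsilon n}\). The same example shows that the theorems are sharp in two
respects. The factor cannot be replaced by \(2^{\omega(n)}\), and \(\NP\)-hard
cannot be replaced by \(\#\mathrm P\)-hard unless the polynomial hierarchy
collapses. See Section~\ref{sec:tv}.

Our last result strengthens the exact dichotomy in its full generality. For
Turaev--Viro invariants it matches the \(2^{O(n)}\) cost of the state sum.

\begin{theorem}\label{thm:eth}
Assume the exponential time hypothesis, and let \(\C\) be any non-pointed
modular category. There is \(c>0\) such that no algorithm computes \(Z_\C(M)\)
in time \(O(2^{cn})\) from a triangulation with \(n\) tetrahedra, or in time
\(O(2^{c\sqrt n})\) from a surgery diagram of size \(n\). The same holds for
\(\TV_\A\) whenever \(\Z(\A)\) is not pointed.
\end{theorem}

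Two questions remain open. We have not removed tameness from
Theorems~\ref{thm:rt} and~\ref{thm:tv}; it is used only in
Lemma~\ref{lem:penalty}. Nor do we determine which of the hard categories are
\(\#\mathrm P\)-hard to approximate.

The reduction in \cite{Gal} uses graph manifolds and the Cai--Govorov dichotomy
for exact graph homomorphism counting, which gives no information about
approximation. We instead allow any fixed link as a constraint and prove two
hardness criteria directly. The first applies to the normalized invariant of the
Borromean rings when that invariant has modulus at most one. The trivial label
is then optimal in every constraint, so hardness has to come from entropy. We
use large blocks of variables, which behave like single variables whose values
are sets of labels. A minimal configuration of such sets simulates the
independent set problem. The second criterion applies when some link favors
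non-invertible labels and another penalizes them. It encodes one-in-three
satisfiability in the fusion rules. Every pseudo-unitary category that is not
pointed meets one of the two criteria. For the other tame categories, the
penalty is built from the Galois symmetry of the modular data.

Several tools come from counting complexity. Blocks that select a dominant phase
are used in \cite{DGGJ}, and classes of functions closed under limits in
\cite{BDGJM}. Our minimality arguments adapt the passage to a core in valued
constraint satisfaction; see \cite{TZ}. Theorem~\ref{thm:eth} uses a form of
Curticapean's block interpolation \cite{Cur}. The Borromean rings already appear
as a source of hardness in \cite{KM}.

Section~\ref{sec:cat} recalls modular data and the two invariants.
Section~\ref{sec:net} introduces networks of link functions, and
Section~\ref{sec:man} turns them into manifolds of linear size.
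Section~\ref{sec:crit} proves the two criteria. Sections~\ref{sec:pu}
and~\ref{sec:tame} apply them to pseudo-unitary and to tame categories.
Section~\ref{sec:exact} treats exact evaluation, and Section~\ref{sec:tv} treats
Turaev--Viro invariants and sharpness.

\section{Modular categories and quantum invariants}\label{sec:cat}

Categories are over \(\mathbb C\), with structure constants in a fixed number
field. The facts in this section are standard; see \cite{EGNO,ENO,BK,Tur}.

\subsection{Modular data and dimensions}

Let \(\C\) be modular, with set of simple labels \(I\), unit \(0\in I\),
dimensions \(d_x\), twists \(\theta_x\), and unnormalized matrix \(S\). The
\(d_x\) are nonzero real algebraic integers. Put
\[
\Dim=\sum_{x\in I}d_x^2,\qquad p(x)=\frac{d_x^2}{\Dim},\qquad
\chi_j(x)=\frac{S_{xj}}{d_j}.
\]
Then \(p\) is a probability distribution on \(I\) with full support. The matrix
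\(S\) is symmetric, \(S_{x^*y}=\overline{S_{xy}}\), and
\(S\overline S=\Dim\cdot\mathrm{id}\). The \(\chi_j\) are the characters of the
Grothendieck ring, \(\chi_0=d\), and
\begin{equation}\label{eq:codeg}
\sum_{x\in I}\chi_j(x)\chi_j(x^*)=\sum_{x\in I}|\chi_j(x)|^2=\frac1{p(j)}.
\end{equation}

Write \(\varphi(x)\) for the Frobenius--Perron dimension. It is an algebraic
integer and is at least \(1\), with equality exactly when \(x\) is invertible.
Invertible labels have \(d_x=\pm1\). We have \(|\chi_j|\leq\varphi\) for all
\(j\), and \(\varphi=\chi_{j_0}\) for one label \(j_0\). By \eqref{eq:codeg},
\begin{equation}\label{eq:min}
p(j)\geq p(j_0),\quad\text{with equality if and only if }|\chi_j|=\varphi.
\end{equation}
The category is \emph{pseudo-unitary} if \(|d_x|=\varphi(x)\) for all \(x\). If
it is not, then \eqref{eq:min} with \(j=0\) gives \(|d_{j_0}|<1\).

\subsection{Galois symmetry}

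The entries of \(S\) generate an abelian extension of \(\mathbb Q\). Let
\(\Gamma\) be its Galois group. Each \(\sigma\in\Gamma\) defines a permutation
\(\hat\sigma\) of \(I\) by \(\sigma\circ\chi_j=\chi_{\hat\sigma j}\), and
\eqref{eq:codeg} gives
\begin{equation}\label{eq:galp}
p(\hat\sigma j)=\sigma(p(j)).
\end{equation}
Let \(T=\operatorname{diag}(\theta_x)\). We use the following part of
\cite[Theorem~II]{DLN}.

\begin{theorem}[Dong--Lin--Ng]\label{thm:dln}
For each \(\sigma\in\Gamma\), a scalar multiple of some word in \(S^{\pm1}\) and
\(T^{\pm1}\) is a signed permutation matrix \(Q\) with
\(Q_{xy}=\pm\delta_{y,\hat\sigma x}\).
\end{theorem}

\subsection{RT and TV invariants}

Let \(\langle\,\cdot\,\rangle\) be the invariant of colored framed links, and let
\(\Omega=\sum_xd_xx\) be the Kirby color. If \(M\) is surgery on a framed link
\(L\subset S^3\) whose linking matrix has inertia \((b_+,b_-,b_0)\), then
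\begin{equation}\label{eq:rt}
Z_\C(M)=D^{-b_0-1}\Delta_+^{-b_+}\Delta_-^{-b_-}\langle L(\Omega)\rangle.
\end{equation}
Here \(D^2=\Dim\) and \(\Delta_\pm=\sum_x\theta_x^{\pm1}d_x^2\). All three
constants have modulus \(\sqrt{\Dim}\). For a spherical fusion category \(\A\),
the center is modular and
\begin{equation}\label{eq:tvrt}
\TV_\A(M)=Z_{\Z(\A)}(M)
\end{equation}
by \cite[Theorem~17.1]{TVi}.

We need one graphical identity, the \emph{cutting rule} \cite[Section~3.1]{BK}.
Suppose that a \(0\)-framed \(\Omega\)-colored ring encircles the two edges of a
band, and that these edges are oppositely oriented and colored by \(x\in I\).
Then the ring can be deleted and the band cut, at the cost of a factor
\(\Dim/d_x\).

\section{Networks and complexity}\label{sec:net}

\subsection{Problems and reductions}

An \emph{instance} of one-in-three satisfiability is a list of \(m\) clauses,
each a set of three Boolean variables. A clause is satisfied if exactly one of
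its variables is true. We assume that every variable occurs in some clause.

\begin{theorem}\label{thm:source}
\leavevmode
\begin{enumerate}
\item There are \(\delta>0\) and \(B\) for which the following is \(\NP\)-hard.
Given an instance in which each variable occurs at most \(B\) times, decide
whether it is satisfiable or \emph{far}, meaning that every assignment violates
at least \(\delta m\) clauses.
\item Under the exponential time hypothesis, there is \(c_0>0\) such that
satisfiability of instances cannot be decided in time \(O(2^{c_0m})\).
\end{enumerate}
\end{theorem}

For 3-SAT, (1) is the PCP theorem with bounded occurrences \cite{ALMSS,PY}, and
(2) follows from the sparsification lemma \cite{IPZ}. Both pass to one-in-three
satisfiability by the usual replacement of each clause with a bounded number of
one-in-three clauses \cite{Sch}.

\subsection{Link functions and networks}

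Let \(L\subset S^3\) be a framed oriented link with \(r\) numbered components,
called \emph{open}. Its \emph{link function} is
\[
f_L(x_1,\dots,x_r)=
\frac{\langle L(x_1,\dots,x_r;\Omega)\rangle}{d_{x_1}\cdots d_{x_r}},
\]
where the open components are colored by \(x_1,\dots,x_r\) and all others by
\(\Omega\). Its values are algebraic. Let \(\F\) be the set of scalar multiples
of link functions.

A \emph{network} \(\N\) consists of a finite set \(V\) of variables and a list
of constraints \(f_c\in\F\), each applied to a tuple \(x_c\) of variables.
Repetitions are allowed. Its value is
\[
Z(\N)=\sum_{x\in I^V}\ \prod_{v\in V}p(x_v)\prod_cf_c(x_c).
\]
Its \emph{size} is the total number of variables, constraints and incidences
between them. If some variables are left unsummed, and their factors \(p(x_v)\)
are omitted, then the network \emph{computes} a function of those variables.

We say that \(\C\) \emph{has a network gap} if there are a finite subset of
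\(\F\), a constant \(\gamma>0\), and a polynomial-time algorithm with the
following property. It maps an instance as in Theorem~\ref{thm:source}(1) to a
network \(\N\) of size \(O(m)\) over that subset and an integer \(k\), such that
\[
\text{satisfiable}\ \Longrightarrow\ |Z(\N)|\geq2^{k+\gamma m},
\qquad
\text{far}\ \Longrightarrow\ |Z(\N)|\leq2^{k}.
\]
We may assume that \(m\) is large. The thresholds below are explicit expressions
in finitely many fixed real constants. Replacing these constants by rational
approximations costs an arbitrarily small part of the gap, and we do so without
comment.

\section{The network manifolds}\label{sec:man}

\begin{proposition}\label{prop:realize}
\leavevmode
\begin{enumerate}
\item Every function computed by a network lies in \(\F\).
\item Fix finitely many link functions. From a network \(\N\) of size \(m\) over
them, one can construct in polynomial time a surgery diagram of size \(O(m^2)\)
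and a triangulation with \(O(m)\) tetrahedra of a closed connected oriented
3-manifold \(M_\N\), and a number \(\kappa\neq0\), such that
\(Z_\C(M_\N)=\kappa\,Z(\N)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Start with the split union of a \(0\)-framed unknot \(O_v\) for each variable
and a copy of the defining link for each constraint. For each incidence, join
\(O_v\) to the corresponding open component by a band, respecting orientations,
and put a \(0\)-framed ring around the band. Call the result \(L_\N\). The
unknot \(O_v\) and the components joined to it now form a single component
\(K_v\).

Color \(K_v\) by \(x_v\) and all other components by \(\Omega\). Apply the
cutting rule to every band and retract the cut ends. If there are \(a\)
incidences, the evaluation is
\[
\Dim^a\prod_vd_{x_v}\prod_cf_c(x_c).
\]
Coloring \(K_v\) by \(\Omega\) therefore sums \(x_v\) with weight
\(d_{x_v}^2=\Dim\cdot p(x_v)\). Declaring \(K_v\) open removes the factor
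\(d_{x_v}\). This proves (1), and it gives
\(\langle L_\N(\Omega)\rangle=\Dim^{a+|V|}Z(\N)\). Let \(M_\N\) be surgery on
\(L_\N\); then \eqref{eq:rt} gives \(\kappa\). The \(O(m)\) bands can be drawn
with \(O(m^2)\) crossings.

It remains to triangulate \(M_\N\). Surgery on a ring amounts to deleting a ball
on each side of its spanning disc and gluing the two boundary spheres. Slide
these balls along the band to its ends. After all ring surgeries, the ambient
manifold and the remaining link are thus obtained from the original split link
as follows: for each incidence, delete two small balls, each meeting the link in
a trivial arc, and glue their boundaries.

Write \(S^3\) as a chain of connected summands, one for each part of the split
link. Write an unknot carrying \(r\) such balls as a connected sum of \(r\)
unknots carrying one each. The exterior of the remaining link is then glued,
along spheres and annuli, from \(O(m)\) pieces belonging to a fixed finite list.
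Triangulate these pieces once, compatibly on the gluing surfaces and with the
framing arcs in the 1-skeleton. This triangulates the exterior with \(O(m)\)
tetrahedra. To fill a boundary torus, attach a thickened disc along its framing
curve and cone off the resulting sphere. The number of tetrahedra this takes is
proportional to the number of triangles in the torus, so the total is \(O(m)\).
\end{proof}

\begin{corollary}\label{cor:gap}
If \(\C\) has a network gap, then \(\RTGAP_\varepsilon(\C)\) is \(\NP\)-hard for
some \(\varepsilon>0\).
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:realize}(2). The factor \(\kappa\) and the scalar
multiples in the constraints only shift the threshold by a known amount, and
\(n=O(m)\).
\end{proof}

By Proposition~\ref{prop:realize}(1), \(\F\) is closed under products,
substitution of variables, and summation of a variable against \(p\). Framed
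unknots give the functions \(\theta_x^{\pm1}\). The two oriented Hopf links give
\(A(x,y)=S_{xy}/(d_xd_y)\) and \(\overline A\). By unitarity and the Verlinde
formula, \(\F\) also contains
\begin{align}
d_x^{-2}&=\sum_jp(j)\,|A(x,j)|^2,\label{eq:dinv}\\
\nu(x,y,z,s)&:=\sum_jp(j)A(x,j)A(y,j)A(z,j)\overline{A(s,j)}
=\frac{\dim\Hom(s,x\otimes y\otimes z)}{d_xd_yd_zd_s}.\label{eq:nu}
\end{align}
The function \(\nu^2\) is nonnegative. If \(s\) is not invertible, then \(\nu\)
vanishes when \(x,y,z\) are all invertible. It does not vanish when one of
\(x,y,z\) is \(s\) and the other two are \(0\).

\section{Two hardness criteria}\label{sec:crit}

\subsection{Borromean functions}

Call \(\beta\colon I^3\to\mathbb C\) \emph{Borromean} if
\(\beta,\overline\beta\in\F\), if \(|\beta|\leq1\), if \(\beta=1\) whenever one
of its arguments is \(0\), and if \(\beta\) is not identically \(1\).

\begin{theorem}\label{thm:borromean}
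If there is a Borromean function, then \(\C\) has a network gap.
\end{theorem}

Fix such a \(\beta\). Let \(\G_0\subset\F\) consist of the scalar multiples of
functions computed by networks over \(\{\beta,\overline\beta\}\). It is closed
under complex conjugation. Let \(\G\) be its closure under pointwise limits.
Then \(\G\) is closed under scalar multiples, products, substitution, summation
against \(p\), and limits.

Let \(\cP\) be the set of subsets of \(I\) that contain \(0\), and put
\(p(U)=\sum_{x\in U}p(x)\). The \emph{value set} of a list of labels is the set
of its entries together with \(0\). Square brackets denote indicator functions.

A nonempty family \(\cS\subset\cP^r\) is \emph{definable} if there are weights
\(\mu(\bU)>0\), for \(\bU=(U_1,\dots,U_r)\in\cS\), with sum \(1\) and with the
following property. For every finite set \(Y\) and every map
\(\iota\colon Y\to\{1,\dots,r\}\), the function
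\begin{equation}\label{eq:def}
(z_y)_{y\in Y}\longmapsto
\sum_{\bU\in\cS}\mu(\bU)\prod_{y\in Y}[z_y\in U_{\iota(y)}]
\end{equation}
lies in \(\G\). We call \(z_y\) a \emph{sample} from \(U_{\iota(y)}\). The
family is \emph{uniform} if each \(p(U_i)\) is constant on it. Selecting or
reordering coordinates clearly preserves definability.

\begin{lemma}\label{lem:uniform}
Every definable family contains a uniform definable subfamily.
\end{lemma}

\begin{proof}
Add \(N\) samples from \(U_i\) to \eqref{eq:def} and sum them against \(p\).
This multiplies the term of \(\bU\) by \(p(U_i)^N\). Divide by
\(\max_{\cS}p(U_i)^N\) and let \(N\to\infty\). The limit shows that the
subfamily on which \(p(U_i)\) is largest is definable. Repeat for each \(i\).
\end{proof}

A triple \(\bU\in\cP^3\) is \emph{trivial} if \(\beta=1\) on
\(U_1\times U_2\times U_3\). Let \(\{i,j,l\}=\{1,2,3\}\). A pair
\((X,X')\in\cP^2\) is \emph{\((i,j)\)-compatible} with \(\bU\) if
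\(X\subset U_i\), \(X'\subset U_j\), and replacing \(U_i\) by \(X\) and \(U_j\)
by \(X'\) gives a trivial triple. Compatibility is preserved when \(X\) or
\(X'\) shrinks.

\begin{lemma}\label{lem:edge}
Let \(\cS\subset\cP^3\) be uniform and definable. Let \(\mathbf x,\mathbf x'\) be
lists of variables of any fixed lengths, with value sets \(X,X'\). For any
samples \((z_y)\), the function
\[
\Phi_{ij}(\mathbf x,\mathbf x',z)=\sum_{\bU\in\cS}\mu(\bU)\,
[(X,X')\text{ is \((i,j)\)-compatible with }\bU]\prod_y[z_y\in U_{\iota(y)}]
\]
lies in \(\G\).
\end{lemma}

\begin{proof}
For notation take \((i,j,l)=(1,2,3)\). In \eqref{eq:def}, take the entries of
\(\mathbf x\) and \(\mathbf x'\) as further samples from \(U_1\) and \(U_2\).
For each entry \(x\) of \(\mathbf x\) and each entry \(x'\) of \(\mathbf x'\),
add \(N\) samples \(u\) from \(U_3\), multiply by \(\beta(x,x',u)\) for each of
them, and sum them against \(p\). After division by the constant \(p(U_3)^N\),
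this multiplies the term of \(\bU\) by
\[
\Bigl(\sum_{u\in U_3}\frac{p(u)}{p(U_3)}\,\beta(x,x',u)\Bigr)^N.
\]
The inner sum is an average of points of the closed unit disc, and the point for
\(u=0\) is \(1\). So the average is \(1\) if all the points are \(1\), and it
has modulus less than \(1\) otherwise. Let \(N\to\infty\).
\end{proof}

Let \(H=(V,E)\) be a graph without isolated vertices, with a proper coloring
\(c\colon V\to\{1,2,3\}\) and positive integer weights \(a_v\). An
\emph{\(\cS\)-solution} consists of a triple \(\bU^e\in\cS\) for each edge and a
set \(W_v\in\cP\) for each vertex, such that \((W_u,W_v)\) is
\((c(u),c(v))\)-compatible with \(\bU^e\) for every edge \(e=uv\). Its
\emph{value} is \(\prod_vp(W_v)^{a_v}\). Let \(\OPT\) be the largest value.

\begin{lemma}\label{lem:optimal}
If \(\cS\subset\cP^3\) is uniform and definable, then the family of optimal
\(\cS\)-solutions is a definable subset of \(\cP^{3|E|+|V|}\).
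\end{lemma}

\begin{proof}
Fix the variables that are to be samples from the sets \(U^e_i\) and \(W_v\).
Let \(Y_v\) be the value set of those intended for \(W_v\). Give \(v\) a list
consisting of these samples and a block of \(a_vN\) new variables. For each edge
\(e=uv\), apply \(\Phi_{c(u)c(v)}\) to the lists of \(u\) and \(v\) and to the
samples intended for \(\bU^e\). Multiply over the edges and sum the blocks
against \(p\).

The result lies in \(\G\). It is a sum over all \((\bU^e)\) and all possible
value sets \((W_v)\) of the blocks. The corresponding term is
\[
\prod_e\mu(\bU^e)\ \prod_vq_{a_vN}(W_v)\ \cdot\
\bigl[\bigl((\bU^e),(W_v\cup Y_v)\bigr)\text{ is a solution}\bigr]
\]
times the indicators of the samples from the \(\bU^e\). Here \(q_t(W)\) is the
probability that \(t\) independent \(p\)-random labels have value set \(W\).
Thus \(q_t(W)=(1-o(1))\,p(W)^t\) as \(t\to\infty\).

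In a nonzero term, \(((\bU^e),(W_v))\) is itself a solution. Divide by
\(\OPT^N\) and let \(N\to\infty\). Only the optimal solutions survive. No set in
an optimal solution can be enlarged, so for these the bracket equals
\(\prod_v[Y_v\subset W_v]\). The limit is therefore \eqref{eq:def} for the
family of optimal solutions, with weights proportional to
\(\prod_e\mu(\bU^e)\).
\end{proof}

We now choose \(\cS\) so that the optimization problem becomes Boolean.

\begin{lemma}\label{lem:boolean}
There are a uniform definable family \(\cS\subset\cP^3\) and numbers
\(0<\rho_i<t_i\), \(i=1,2,3\), such that for every \((H,c,a)\) as above
\begin{equation}\label{eq:opt}
\OPT=\max_J\ \prod_{v\in J}t_{c(v)}^{a_v}\prod_{v\notin J}\rho_{c(v)}^{a_v},
\end{equation}
where \(J\) runs over the independent sets of \(H\).
\end{lemma}

\begin{proof}
Consider the uniform definable families all of whose members are nontrivial
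triples. One such family is \(\{(I,I,I)\}\). Choose \(\cS\) among them so that
\(t_1t_2t_3\) is minimal, where \(t_i=p(U_i)\).

For \(\bU\in\cS\), let \(\rad_i\bU\) be the largest subset of \(U_i\) whose
substitution for \(U_i\) gives a trivial triple. It contains \(0\), and it is a
proper subset of \(U_i\). Apply Lemma~\ref{lem:optimal} to a single edge \(uv\)
with \(c(u)=i\), \(a_u=1\), and \(a_v\) large. In an optimal solution,
\(W_v=U_{c(v)}\) and \(W_u=\rad_i\bU\), and \(p(\rad_i\bU)\) is as large as
possible. So the members of \(\cS\) that maximize \(p(\rad_i\bU)\) form a
definable subfamily. Restricting in this way for \(i=1,2,3\), we may assume that
\(p(\rad_i\bU)\) is a constant \(\rho_i<t_i\) on \(\cS\). The \(t_i\) are
unchanged.

Given an independent set \(J\), use one triple \(\bU\) on all edges. Put
\(W_v=U_{c(v)}\) for \(v\in J\) and \(W_v=\rad_{c(v)}\bU\) for \(v\notin J\).
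Every edge has an end outside \(J\), so this is a solution. This proves the
inequality \(\geq\) in \eqref{eq:opt}.

Conversely, Lemmas~\ref{lem:optimal} and~\ref{lem:uniform} give a uniform
definable family of optimal solutions. Suppose that \(\rho_i<p(W_v)<t_i\) on
this family, for some vertex \(v\) of color \(i\). Choose an edge \(e\) at
\(v\). In each member we have \(W_v\subset U_i^e\) and
\(W_v\not\subset\rad_i\bU^e\). So replacing \(U^e_i\) by \(W_v\) in \(\bU^e\)
gives a nontrivial triple. These triples form a uniform definable family with a
smaller product \(t_1t_2t_3\), which is a contradiction.

Hence, in any one of these optimal solutions, each vertex satisfies
\(p(W_v)\leq\rho_{c(v)}\) or \(p(W_v)=t_{c(v)}\). In the second case
\(W_v=U^e_{c(v)}\) for every edge \(e\) at \(v\). Since \(\bU^e\) is nontrivial,
no two vertices of the second kind are adjacent. This proves the inequality
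\(\leq\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borromean}]
We first pass to independent sets. Given an instance, form a graph whose
vertices are the three satisfying assignments of each clause. Join two vertices
if they disagree on some variable. The degrees are bounded. The independence
number is \(m\) if the instance is satisfiable, and at most \((1-\delta)m\) if
it is far. Subdivide each edge twice, which raises the independence number by
one per edge. Color the old vertices \(1\), and the two new vertices on each
edge \(2\) and \(3\). We obtain a properly colored graph \(H=(V,E)\) of size
\(O(m)\) and a known integer \(\alpha\). The independence number of \(H\) is
\(\alpha\) in the satisfiable case and at most \(\alpha-\delta m\) in the far
case.

Take \(\cS\) from Lemma~\ref{lem:boolean}, and fix \(\eta>0\) such that
\(\eta|V|\leq\delta m/2\) for all instances. Choose positive integers
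\(a_1,a_2,a_3\) and \(\lambda>0\) with
\[
\lambda\leq a_i\log(t_i/\rho_i)\leq(1+\eta)\lambda\qquad(i=1,2,3).
\]
Put \(a_v=a_{c(v)}\), \(a=\max_ia_i\), and
\(\Lambda=\lambda\alpha+\sum_va_v\log\rho_{c(v)}\). By \eqref{eq:opt},
\begin{equation}\label{eq:optgap}
\text{satisfiable}\ \Longrightarrow\ \log\OPT\geq\Lambda,\qquad
\text{far}\ \Longrightarrow\ \log\OPT\leq\Lambda-\lambda\delta m/2.
\end{equation}

Let \(N\) be a constant, to be chosen below. Consider \(\Phi_{ij}\) on lists of
lengths \(a_iN\) and \(a_jN\), with no further samples. Its values lie in
\(\{0\}\cup[\mu_0,1]\), where \(\mu_0=\min\mu\) does not depend on \(N\).
Approximate it by some \(\Phi'_{ij}\in\G_0\), and put
\(F_{ij}=|\Phi'_{ij}|^2\in\F\). If the approximation is close enough, then
\[
\mu_0^2/2\leq F_{ij}\leq2\ \text{ where }\Phi_{ij}>0,\qquad
0\leq F_{ij}\leq p(0)^{2aN}\ \text{ where }\Phi_{ij}=0.
\]
Let \(\N\) have a block of \(a_vN\) variables for each vertex \(v\), and the
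constraint \(F_{c(u)c(v)}\) for each edge \(uv\). It has size \(O(m)\), and all
terms of \(Z(\N)\) are nonnegative.

Restricting each block to the set \(W_v\) of an optimal solution gives
\[
Z(\N)\geq(\mu_0^2/2)^{|E|}\,\OPT^N.
\]
For an upper bound, group the terms by the value sets \((W_v)\) of the blocks.
There are at most \(2^{|I||V|}\) groups. Fix one, and let \(b\) be the number of
edges on which \(\Phi_{ij}\) vanishes. Replace \(W_v\) by \(\{0\}\) at both ends
of these edges. The new sets extend to a solution, so
\[
\prod_vp(W_v)^{a_vN}\leq\OPT^N\,p(0)^{-2abN}.
\]
The constraints contribute at most \(2^{|E|}p(0)^{2abN}\). Hence
\(Z(\N)\leq2^{|I||V|+|E|}\,\OPT^N\).

Thus \(\log Z(\N)=N\log\OPT+O(m)\), with an implied constant independent of
\(N\). For large \(N\), \eqref{eq:optgap} gives a network gap.
\end{proof}

\subsection{Penalties and selectors}

For a nonzero function \(f\), let \(\Max f\) be the set where \(|f|\) is
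largest. A \emph{penalty} is a function \(w\colon I\to(0,1]\) in \(\F\) that
equals \(1\) exactly on the invertible labels. A \emph{selector} is a nonzero
\(f\in\F\) such that every point of \(\Max f\) has a non-invertible first
coordinate.

\begin{theorem}\label{thm:selector}
If there are a penalty and a selector, then \(\C\) has a network gap.
\end{theorem}

\begin{proof}
Put \(\pi=-\log w\). We use the following observation repeatedly. If \(g\) does
not vanish identically on \(\Max f\), then for large \(K\) the set
\(\Max(f^Kg)\) consists of the points of \(\Max f\) where \(|g|\) is largest.
Taking \(g(y)=w(y_1)\), we see that there are selectors \(f\) with \(\pi(y_1)\)
constant on \(\Max f\). Choose one, \(f\colon I^r\to\mathbb C\), for which this
constant \(\pi_0>0\) is minimal. Scale \(f\) to take the value \(1\) at a point
of \(\Max f\). Its values are then algebraic. Let \(\Sigma\) be the set of first
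coordinates of points of \(\Max f\).

Fix an instance with set of variables \(V\). Call \(x\in I^V\)
\emph{admissible for \(s\)} if \(\nu(x_u,x_v,x_{v'},s)\neq0\) for every clause
\(\{u,v,v'\}\). Its \emph{cost} is \(\sum_v\deg(v)\pi(x_v)\), where \(\deg(v)\)
counts occurrences. Suppose that the instance is satisfiable and \(s\in\Sigma\).
Sending true variables to \(s\) and false ones to \(0\) gives an admissible
\(x\) of cost \(m\pi_0\).

We claim that, for a far instance, every \(x\) that is admissible for some
\(s\in\Sigma\) has cost at least \((1+\delta)m\pi_0\). Suppose that such an
\(x\) exists. View \(f(y)\) as a function of \((y,x)\), and apply the
observation first to
\[
g(y,x)=\prod_{\{u,v,v'\}}\nu(x_u,x_v,x_{v'},y_1)^2\prod_vw(x_v)^{K'\deg(v)}
\]
with \(K'\) large, and then to each \(w(x_v)\) in turn. We obtain \(h\in\F\)
with two properties. At each point of \(\Max h\), the assignment \(x\) is
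admissible for \(y_1\in\Sigma\) and has the least cost among all such
assignments. Moreover, each \(\pi(x_v)\) is constant on \(\Max h\).

If \(0<\pi(x_v)<\pi_0\) on \(\Max h\), then \(h\), with \(x_v\) as its first
variable, contradicts the choice of \(f\). So there is a least-cost assignment
in which every non-invertible \(x_v\) has \(\pi(x_v)\geq\pi_0\). Regard these
variables as true. By admissibility, every clause contains at least one of them.
Since the instance is far, at least \(\delta m\) clauses contain two or more.
This proves the claim.

Now let \(K_1,K_2\) be positive integers, and put
\[
Z_s=\sum_{x\in I^V}\prod_vp(x_v)w(x_v)^{K_1\deg(v)}
\prod_{\{u,v,v'\}}\nu(x_u,x_v,x_{v'},s)^2\geq0.
\]
Let \(\N\) be the network with value
\[
Z(\N)=\sum_{y\in I^r}p(y_1)\cdots p(y_r)\,f(y)^{K_2}Z_{y_1}.
\]
Choose \(C>1\) such that \(p\geq C^{-1}\) and the nonzero values of \(\nu^2\)
lie in \([C^{-1},C]\). Then \(Z_s\leq C^m\) for every \(s\). Put
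\(\Lambda=C^me^{-K_1(1+\delta)\pi_0m}\). For \(s\in\Sigma\), the claim gives
\(Z_s\leq\Lambda\) in the far case. Since \(|V|\leq3m\), in the satisfiable case
\[
Z_s\geq C^{-4m}e^{-K_1\pi_0m}\geq2^m\Lambda,
\]
provided that \(K_1\) is a sufficiently large constant.

Finally choose \(K_2\) such that
\[
|f(y)|^{K_2}C^m\leq\Lambda\ \text{ for }y\notin\Max f,\qquad
\operatorname{Re}f(y)^{K_2}\geq\tfrac12\ \text{ for }y\in\Max f.
\]
The first condition holds once \(K_2\) exceeds a constant multiple of \(m\). The
integers satisfying the second have bounded gaps, by recurrence of rotations of
a torus, and can be recognized by exact arithmetic. So we can find such a
\(K_2=O(m)\) in polynomial time, and \(\N\) has size \(O(m)\). In the far case
\(|Z(\N)|\leq\Lambda\). In the satisfiable case
\(\operatorname{Re}Z(\N)\geq(\tfrac12C^{-r}2^m-1)\Lambda\).
\end{proof}

\section{The pseudo-unitary case}\label{sec:pu}

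The braid group representations of a pseudo-unitary category are not assumed to
be unitary. The next proof shows that either behavior of their eigenvalues leads
to one of our criteria.

\begin{theorem}\label{thm:pu}
Every non-pointed pseudo-unitary modular category has a network gap.
\end{theorem}

\begin{proof}
Let \(b_1,b_2\) be the standard generators of the braid group on three strands.
The pure braid \(b=(b_1b_2^{-1})^3\) closes to the Borromean rings. For
\(k\in\mathbb Z\), let \(\beta_k\) be the link function of the closure of
\(b^k\), with all three components open and \(0\)-framed.

We first note that \(\beta_k=1\) if one of its arguments \(g\) is invertible.
The double braiding of \(g\) with a simple object is a scalar. So the
\(g\)-colored strand can be pulled off the others by crossing changes, each of
which contributes a scalar. These scalars cancel because the linking numbers
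vanish. The other two strands form the trivial braid.

The braid \(b\) acts on each space \(\Hom(s,x\otimes y\otimes z)\), by an
operator \(b_s\), and
\begin{equation}\label{eq:trace}
\beta_k(x,y,z)=\sum_{s\in I}\frac{d_s}{d_xd_yd_z}\operatorname{tr}(b_s^k)
=\sum_\lambda c_\lambda\lambda^k.
\end{equation}
Here \(\lambda\) runs over the eigenvalues of the \(b_s\). Both \(d\) and
\(|d|=\varphi\) are characters of the Grothendieck ring. Hence \(d_s\) has the
sign of \(d_xd_yd_z\) whenever \(s\) occurs in \(x\otimes y\otimes z\). It
follows that \(c_\lambda>0\), and \(k=0\) gives \(\sum_\lambda c_\lambda=1\).

Suppose that \(|\lambda|\neq1\) for some eigenvalue and some \((x,y,z)\). There
are integers \(k\) of either sign, and of arbitrarily large modulus, for which
every \(\lambda^k\) has argument close to \(0\). By \eqref{eq:trace}, we get
\(|\beta_k(x,y,z)|>1\) for some \(k\). Then \(\beta_k\) is a selector. The
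function \(d^{-2}=\varphi^{-2}\) of \eqref{eq:dinv} is a penalty, so
Theorem~\ref{thm:selector} applies.

Otherwise all eigenvalues have modulus \(1\). Then \eqref{eq:trace} gives
\(|\beta_1|\leq1\) and \(\overline{\beta_1}=\beta_{-1}\in\F\). One component of
the Borromean rings bounds a disc with two bands attached, and the other two
components are rings around these bands. Cutting both bands leaves a
\(0\)-framed unknot. The cutting rule therefore gives
\[
\sum_{y,z}p(y)p(z)\beta_1(x,y,z)=d_x^{-2}.
\]
The right side is less than \(1\) for a non-invertible \(x\), so \(\beta_1\) is
not identically \(1\). Thus \(\beta_1\) is Borromean, and
Theorem~\ref{thm:borromean} applies.
\end{proof}

\section{Tame modular categories}\label{sec:tame}

Outside the pseudo-unitary case, \(d^{-2}\) is a selector rather than a penalty.
The natural penalty is \(\varphi^{-2}\), but links give us only positive powers
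of \(\varphi\). We invert \(\varphi\) by multiplying its Galois conjugates.

\begin{lemma}\label{lem:conj}
Let \(\C\) be any modular category, and let \(\sigma\in\Gamma\).
\begin{enumerate}
\item For every \(K\geq0\), the function
\(u_{\sigma,K}(x)=\sigma(d_x)^{-2K}d_x^{-2}\) lies in \(\F\).
\item The function \(\sigma(\varphi(x))^2d_x^{-2}\) is a limit of positive
functions \(h_{\sigma,K}\in\F\) that equal \(1\) on all invertible labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a matrix \(R\) \emph{realizable} if \((x,y)\mapsto R_{xy}/(d_xd_y)\) lies in
\(\F\). Summation against \(p\) shows that products of realizable matrices are
realizable. The matrices \(S\) and \(S^{-1}=\overline S/\Dim\) are realizable,
and hence so is the identity. So \(\operatorname{diag}(u)\) is realizable for
every unary \(u\in\F\), and in particular \(T^{\pm1}\) is realizable.

With \(Q\) as in Theorem~\ref{thm:dln}, it follows that
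\(Q\operatorname{diag}(d^{-2K})Q^{-1}\) is realizable. Setting \(y=x\) gives the
function \(d_{\hat\sigma x}^{-2K}d_x^{-2}\). By \eqref{eq:galp}, this is a
constant multiple of \(u_{\sigma,K}\). This proves (1).

For (2), put \(\tau=\sigma^{-1}\). The function
\(\sum_jp(j)u_{\tau,K}(j)|A(x,j)|^2\) lies in \(\F\), and it is a constant
multiple of
\[
d_x^{-2}\sum_jp(\hat\tau j)^{-K}|\chi_j(x)|^2.
\]
This expression is positive, by the term \(j=0\). It is constant on invertible
labels, since \(|\chi_j|=1\) there. Let \(h_{\sigma,K}\) be the multiple that
equals \(1\) on them. As \(K\to\infty\), only the \(j\) that minimize
\(p(\hat\tau j)\) survive. For these, \eqref{eq:min} gives
\(\tau\bigl(\chi_j(x)\chi_j(x^*)\bigr)=\varphi(x)^2\), that is,
\(|\chi_j(x)|^2=\sigma(\varphi(x))^2\).
\end{proof}

\begin{lemma}\label{lem:penalty}
Every tame modular category has a penalty.
\end{lemma}

\begin{proof}
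Put \(g=|\Gamma|-1\) and \(\Nm(t)=\prod_{\sigma\in\Gamma}\sigma(t)\). For
\(K\geq2g\), consider
\[
w=d^{-2(K-2g)}\prod_{\sigma\neq1}h_{\sigma,K'}\,u_{\sigma,K}\in\F.
\]
This function is positive and equals \(1\) on invertible labels. As
\(K'\to\infty\), it converges to
\[
w_K(x)=\frac{\Nm(\varphi(x))^2}{\varphi(x)^2\,\Nm(d_x)^{2K}}.
\]
Let \(x\) be non-invertible. If \(d_x\) is a unit, then so is \(\varphi(x)\), and
\(w_K(x)=\varphi(x)^{-2}<1\). If \(d_x\) is not a unit, then
\(|\Nm(d_x)|\geq2\), and \(w_K(x)<1\) for large \(K\). So \(w\) is a penalty when
first \(K\) and then \(K'\) is chosen large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rt}]
Let \(\C\) be pointed. Its colored link invariants are monomials in roots of
unity, and they are conjugated by taking mirror images. Since
\(\Z(\C)\simeq\C\boxtimes\C^{\mathrm{rev}}\), we get
\(|Z_\C(M)|^2=Z_\C(M)Z_\C(-M)=\TV_\C(M)\). The center is pointed, so this number
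is computable in polynomial time from a triangulation by
\cite[Theorem~1.2]{Gal}.

Let \(\C\) be non-pointed. If it is pseudo-unitary, it has a network gap by
Theorem~\ref{thm:pu}. If it is not, then \(|d_{j_0}|<1\), so \(d^{-2}\) is a
selector. Lemma~\ref{lem:penalty} and Theorem~\ref{thm:selector} then give a
network gap. In both cases Corollary~\ref{cor:gap} completes the proof.
\end{proof}

\begin{remark}
For surgery diagrams of size \(n\), the proof gives \(\NP\)-hardness within a
factor \(2^{n^{1-\eta}}\) for every \(\eta>0\). Indeed, the split union of
\(m^q\) copies of \(L_\N\) has size \(O(m^{q+2})\) and gap
\(2^{\Omega(m^{q+1})}\), and \(q\) may be any constant.
\end{remark}

\section{Exact evaluation for arbitrary modular categories}\label{sec:exact}

With exact values we may take linear combinations of networks. This replaces
tameness.

\begin{lemma}\label{lem:span}
Let \(\C\) be any modular category and let \(b\geq1\). Let \(V_b\) be the span of
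the functions \(f^{\otimes b}\colon I^b\to\mathbb C\), where \(f\) runs over the
unary link functions. Then \(\dim V_b\leq(b+1)^{|I|}\), and \(V_b\) contains
\((\varphi^{-2K})^{\otimes b}\) for every \(K\geq0\). The space \(V_1\) contains
the indicator of the non-invertible labels.
\end{lemma}

\begin{proof}
The bound holds because \(V_b\) consists of symmetric functions. The space
\(V_b\) is a finite-dimensional unital algebra under pointwise multiplication.
So it is closed under limits, and it contains the inverse of each of its
nowhere vanishing elements. By Lemma~\ref{lem:conj}(2) with \(\sigma=1\), it
contains \((\varphi^2d^{-2})^{\otimes b}\). By \eqref{eq:dinv}, it contains
\((d^{-2})^{\otimes b}\). Hence it contains \((\varphi^{-2})^{\otimes b}\) and
its powers. The indicator in question is \(1-\lim_K\varphi^{-2K}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
By \eqref{eq:tvrt}, it suffices to treat \(Z_\C\). Let \(\varphi_0>1\) be the
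least Frobenius--Perron dimension of a non-invertible label. For an instance
with \(m\) clauses, put
\[
Y=\sum_{s\text{ non-invertible}}p(s)\sum_{x\in I^V}\prod_vp(x_v)
\prod_{\{u,v,v'\}}
\frac{\nu(x_u,x_v,x_{v'},s)^2}
{\bigl(\varphi(x_u)\varphi(x_v)\varphi(x_{v'})\bigr)^{2K}}.
\]
All terms are nonnegative. Let \(C\) be as in the proof of
Theorem~\ref{thm:selector}. If the instance is satisfiable, take \(s\) with
\(\varphi(s)=\varphi_0\) and \(x_v\in\{0,s\}\). This gives
\(Y\geq C^{-4m-1}\varphi_0^{-2Km}\). Suppose that it is not satisfiable. In a
nonzero term every clause contains a non-invertible label, so some clause
contains two. This gives \(Y\leq C^m\varphi_0^{-2K(m+1)}\). For a suitable
\(K=O(m)\), the value of \(Y\) therefore decides satisfiability.

Fix \(b\), and fix bases of \(V_1,\dots,V_b\) consisting of tensor powers of
link functions. Divide the \(3m\) factors \(\varphi^{-2K}\) into
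\(\lceil3m/b\rceil\) groups of size at most \(b\). Expand each group, and the
condition on \(s\), in these bases using Lemma~\ref{lem:span}. The coefficients
lie in a fixed number field and are computable in polynomial time. This writes
\(Y\) as a linear combination of at most
\[
|I|\,(b+1)^{|I|\lceil3m/b\rceil}
\]
values of networks. These networks have size \(O(m)\) and use a finite set of
link functions that depends only on \(\C\) and \(b\).

Choose \(b\) so large that the number of networks is \(O(2^{c_0m/3})\), with
\(c_0\) as in Theorem~\ref{thm:source}(2). By Proposition~\ref{prop:realize}(2),
each value is obtained from \(Z_\C\) on a triangulation with at most \(C'm\)
tetrahedra, or on a surgery diagram of size at most \((C'm)^2\), for a constant
\(C'\). An algorithm as in the statement with \(c=c_0/(3C')\) would then decide
satisfiability in time \(O(2^{c_0m})\). This contradicts
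Theorem~\ref{thm:source}(2).
\end{proof}

\section{The Turaev--Viro dichotomy}\label{sec:tv}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
If \(\Z(\A)\) is pointed, the algorithm is that of \cite[Theorem~1.2]{Gal}.
Otherwise \eqref{eq:tvrt} identifies \(\TVGAP_\varepsilon(\A)\) with
\(\RTGAP_\varepsilon(\Z(\A))\), and Theorem~\ref{thm:rt} applies.

Passing to the center squares both the global and the Frobenius--Perron
dimension \cite{ENO}. So the center of a pseudo-unitary category is
pseudo-unitary, and hence tame. Galois conjugation commutes with taking centers,
fixes the fusion rules, and preserves units, so it preserves tameness.
\end{proof}

\begin{corollary}\label{cor:groups}
For every nonabelian finite group \(G\), there is \(\varepsilon>0\) such that it
is \(\NP\)-hard to approximate \(\#\Hom(\pi_1M,G)\) within a factor
\(2^{\varepsilon n}\).
\end{corollary}

\begin{proof}
The category \(\A=\mathrm{Vec}_G\) is pseudo-unitary, and
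\(\TV_\A(M)=\#\Hom(\pi_1M,G)/|G|\). Its center contains \(\mathrm{Rep}(G)\), so
it is not pointed.
\end{proof}

This example shows that Theorems~\ref{thm:rt} and~\ref{thm:tv} are sharp. The
dual graph of a triangulation has \(2n\) edges, so
\[
1\leq\#\Hom(\pi_1M,G)\leq|G|^{2n}.
\]
Approximation within a factor \(2^{O(n)}\) is therefore trivial, and only the
constant \(\varepsilon\) can be improved in general. Moreover,
\(\#\Hom(\pi_1M,G)\) is a \(\#\mathrm P\) function. By Stockmeyer's theorem
\cite{Sto}, it can be approximated within a factor \(2\) in randomized
polynomial time with an \(\NP\) oracle. If such an approximation were
\(\#\mathrm P\)-hard, then Toda's theorem \cite{Toda} would collapse the
polynomial hierarchy. So the \(\#\mathrm P\)-hardness in \cite{Gal} cannot be
expected to extend to approximation for all non-pointed categories, although it
does for those treated in \cite{AL}.

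\end{document}
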